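\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbrem}[subsubsection]{Remark}
\newenvironment{pf}{\proof[\proofname]}{\endproof}
\numberwithin{equation}{subsection}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

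\begin{document}
\title{Isolated singularities with a prescribed exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cone over a pure-dimensional complex projective scheme which is a local complete intersection outside finitely many points is the tangent cone of an isolated singularity if and only if the scheme is smoothable at each of these points.
\end{abstract}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{\hspace{-18pt}2020 {\it Mathematics Subject Classification}. Primary 14B05; Secondary 14B07, 14E15\\
{\it key words}. isolated singularity, tangent cone, simple normal crossing variety}

{\bf Contents}

\medskip

\S\ref{s:def}. Isolated singularities and smoothings

\S\ref{s:mt}. Main theorems

\S\ref{s:rev}. Review of deformation theory

\S\ref{s:pert}. Perturbations of high order

\S\ref{s:formal}. Construction of formal neighborhoods

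\S\ref{s:pf}. Proof of Theorem \ref{t:main}

\S\ref{s:snc}. Simple normal crossing varieties and log canonical singularities

\section*{Introduction}
We prove that every complex projective local complete intersection $Z$ of pure dimension is the exceptional divisor of the blow-up of an isolated singular point. More generally, if $Z$ is a local complete intersection outside finitely many points, the only obstruction is the smoothability of $Z$ at these points.

A smooth $Z$ is the exceptional divisor over the vertex of its own cone. In \cite{K1}, Koll\'ar asked which singular $Z$ occur over an isolated singularity $(X,0)$. This question underlies the construction of links by Kapovich and Koll\'ar \cite{KK}; see \cite{K2} for a survey. In general, one has to allow the modification $Y\to X$ to be singular along $Z$, because even a simple normal crossing variety need not be a divisor on a smooth variety (\cite{K2} Section 2, \cite{Fu}). With this understanding, Koll\'ar constructed $Y$ and $X$ from a general complete intersection of high degree containing $Z$. For a normal crossing variety $Z$, his singularity is isolated if $\dim Z\le 4$. In higher dimensions, determinantal singularities appear outside $Z$ (\cite{K1}, \cite{K2}). Later he realized every dual complex by a specially constructed divisor on a smooth variety \cite{K3}; there the variety $Z$ is not given in advance.

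Here we obtain an isolated singularity for the given $Z$, in all dimensions. The singularities of $Z$ may be much worse than normal crossings, and $Z$ need not be reduced. Further, the normal bundle need not be very negative: we can prescribe the whole tangent cone. For a simple normal crossing variety $Z$, we also obtain a resolution of an isolated singularity whose exceptional divisor has the same strata as $Z$ up to birational equivalence. We do not characterize those $Z$ for which $Y$ itself can be taken smooth.

The proof has two steps. In the first, we glue local smoothings of $Z$ into a formal neighborhood with ample conormal bundle. Although $Z$ may have no global smoothing, the obstructions to this gluing are twisted by powers of an ample sheaf and vanish. This gives a singularity which is a local complete intersection off the origin. In the second, we show that any such singularity becomes isolated after a perturbation of arbitrarily high order. For complete intersections, the second step goes back to Tougeron \cite{T}. In general, we have to perturb the relations together with the equations, and the estimates which we use for this are modeled on those of Elkik \cite{E} and Artin \cite{A2}. The use of weights in deforming cones is due to Pinkham \cite{P}.

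Section \ref{s:def} fixes the definitions, and Section \ref{s:mt} contains the statements. Section \ref{s:rev} collects the standard facts which we need. The second step above is carried out in Section \ref{s:pert}. It comes first because its main proposition is also used for the gluing in Section \ref{s:formal}. In Section \ref{s:pf}, we combine the two steps and give a counterexample in which $Z$ fails to be a local complete intersection along a curve. Section \ref{s:snc} contains the applications to normal crossing varieties and to log canonical singularities.

\bigskip

\noindent {\sc Notation and Terminology.}
We work over $\bC$, and we abbreviate ``local complete intersection'' to ``lci.'' For a local ring $(R,\fm)$, we put $\gr R=\bigoplus_j\fm^j/\fm^{j+1}$. The {\it initial form} of a nonzero power series is its nonzero homogeneous part of the lowest degree. The {\it initial ideal} of an ideal is generated by the initial forms of its elements. A graded ring $S=\bigoplus_{j\ge0}S_j$ is {\it standard} if $S_0=\bC$ and $S$ is generated by finitely many elements of $S_1$. The components of a simple normal crossing variety are smooth, and its {\it strata} are the irreducible components of their intersections.

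\section{Isolated singularities and smoothings}\label{s:def}

\begin{para}
By an {\it isolated singularity} we mean a pair $(X,0)$ of a scheme $X$ of finite type and of pure positive dimension and a closed point $0$ such that $X\ssm\{0\}$ is smooth. Its {\it tangent cone} is $\Spec\gr\cO_{X,0}$. The exceptional divisor of the blow-up of $X$ at $0$ is $\Proj\gr\cO_{X,0}$, and its conormal sheaf is $\cO(1)$.
\end{para}

\begin{para}\label{off}
Let $P=\bC[[x_1,\ldots,x_d]]$ with maximal ideal $\fm$, and let $R=P/I$ be of positive dimension $d-h$. We say that $R$ is {\it lci off the origin} if, for every prime ideal $\fp\ne\fm$ containing $I$, the ideal $I_\fp$ is generated by a regular sequence of length $h$. Equivalently, $R$ is equidimensional and $R_\fp$ is a complete intersection for all such $\fp$.

If, in addition, the Jacobian matrix of $I$ has rank $h$ at all such $\fp$, we say that $R$ is {\it smooth off the origin}. In this case, $R$ is the completed local ring of an isolated singularity, by the algebraization theorem (\cite{A1} Theorem 3.8, \cite{E}).
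\end{para}

\begin{para}\label{jac}
We recall the Jacobian criterion for power series (\cite{Ma} Section 30). Let $K$ be a field of characteristic zero and let $\fp$ be a prime ideal of $K[[x_1,\ldots,x_d]]$. Then the derivations $\partial/\partial x_i$ induce an injection $\fp/\fp^2\otimes\kappa(\fp)\to\kappa(\fp)^d$. In particular, an equidimensional $R$ is smooth off the origin if it is regular outside its closed point.
\end{para}

\begin{para}\label{smoothing}
Let $Z$ be a scheme of finite type and of pure dimension $n$, and let $z\in Z$ be a closed point. A {\it smoothing of $Z$ at $z$} is an equidimensional complete noetherian local $\bC$-algebra $Q$ with a nonzerodivisor $s$ such that $Q/sQ\cong\widehat\cO_{Z,z}$ and $Q[1/s]$ is regular. If one exists, we say that $Z$ is {\it smoothable at $z$}.
\end{para}

\section{Main theorems}\label{s:mt}
We begin with a local statement, which will be proved in Section \ref{s:pert}.

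\begin{thm}\label{t:pert}
Assume that $P/I$ is lci off the origin. Then, for every $N$, there is an ideal $I'$ of $P$ with the following properties.

$(1)$ $I'+\fm^N=I+\fm^N$.

$(2)$ The initial ideals of $I$ and $I'$ coincide.

$(3)$ $P/I'$ is smooth off the origin.
\end{thm}

Our answer to the question in the introduction is as follows.

\begin{thm}\label{t:main}
Let $Z$ be a projective scheme of pure dimension $n\ge1$ which is lci outside a finite set $\Sigma$ of closed points. Then the following are equivalent.

$(1)$ $Z$ is smoothable at each point of $\Sigma$.

$(2)$ $Z$ is isomorphic to a Cartier divisor with smooth complement on a scheme of finite type and of pure dimension $n+1$.

$(3)$ For every standard graded ring $S$ with $\Proj S\cong Z$, there is an isolated singularity $(X,0)$ with $\gr\cO_{X,0}\cong S$.
\end{thm}

\begin{sbrem}
(1) The condition (1) is empty if $Z$ is lci. The theorem also applies to every reduced curve, to every normal or semi-log canonical surface, and to every variety with isolated singularities. The points of $\Sigma$ need not be isolated in the singular locus of $Z$.

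(2) Local smoothability is not sufficient if the non-lci locus is a curve. See Proposition \ref{p:counter}.
\end{sbrem}

\begin{cor}\label{c:normal}
Let $Z$ satisfy the equivalent conditions of Theorem $\ref{t:main}$, and assume that $Z$ is connected and reduced. Let $L$ be an ample invertible sheaf such that $S=\bigoplus_{j\ge0}H^0(Z,L^j)$ is standard. Then there is a normal isolated singularity $(X,0)$ whose blow-up at $0$ has exceptional divisor $Z$ with conormal sheaf $L$. If $S$ is Cohen--Macaulay or Gorenstein, then so is $X$.
\end{cor}

Indeed, take $X$ as in Theorem \ref{t:main} (3). Since $H^0(Z,L^j)=0$ for $j<0$, the ring $S$ has depth at least $2$ at its vertex. This bound passes from $\gr\cO_{X,0}$ to $\cO_{X,0}$, as do the Cohen--Macaulay and Gorenstein properties. Hence $X$ is normal by Serre's criterion.

The next theorem will be proved in Section \ref{s:snc}.

\begin{thm}\label{t:snc}
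Let $Z$ be a connected projective simple normal crossing variety of dimension $n\ge1$. Then there are a normal isolated singularity $(X,0)$ of dimension $n+1$ and a projective resolution $Y'\to X$, which is an isomorphism over $X\ssm\{0\}$, with the following properties.

$(1)$ The scheme-theoretic fiber $Z'$ over $0$ is a reduced simple normal crossing divisor.

$(2)$ There is a morphism $Z'\to Z$ which induces a bijection on the sets of strata and is birational on each stratum. In particular, $Z'$ and $Z$ have the same dual complex.
\end{thm}

\section{Review of deformation theory}\label{s:rev}
For this section, see \cite{A2}, \cite{H} and \cite{LS}. Let $P$ be as in \ref{off}, let $f=(f_1,\ldots,f_p)$ be a row vector of nonzero generators of an ideal $I\subset\fm$, and let $R=P/I$.

\begin{para}\label{flat}
Let $B$ be a quotient of a power series ring over $\bC$, and let $F$ be a row vector over $B[[x]]$ which reduces to $f$. Then $B[[x]]/(F)$ is flat over $B$ if and only if every relation among the $f_i$ lifts to a relation among the $F_i$.
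\end{para}

\begin{para}\label{initial}
There is a parallel criterion for tangent cones (cf.\ \cite{RV}). Let $\varphi_i$ be the initial form of $f_i$, of degree $d_i$. A homogeneous relation $\sum a_i\varphi_i=0$ with $\deg a_i=j-d_i$ is said to {\it lift} if there is a relation $\sum\tilde a_if_i=0$ with $\tilde a_i\equiv a_i \bmod\fm^{j-d_i+1}$. If the $\varphi_i$ generate the initial ideal of $I$, then all homogeneous relations lift. Conversely, if the members of a generating set of homogeneous relations lift, then the $\varphi_i$ generate the initial ideal.
\end{para}

\begin{para}\label{T2}
Let $\rho$ be a $p\times l$ matrix whose columns generate the module $\mathrm{Rel}$ of relations among the $f_i$. Let $\mathrm{Rel}_0$ be the submodule generated by the Koszul relations. Let $M_2\subset P^l$ be the module of row vectors for which the induced map $P^l\to R$ factors through the surjection $\rho\colon P^l\to\mathrm{Rel}/\mathrm{Rel}_0$. It contains
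$$M_1=\{g\rho+f\lambda\mid g\in P^p,\ \lambda\text{ is a $p\times l$ matrix over }P\},$$
and $M_2/M_1$ is the obstruction module $T^2$ of $R$. It vanishes at the primes where $R$ is a complete intersection.

Let $b=(b_1,\ldots,b_r)$ be variables. Suppose that $F$ and $\tilde\rho$ have entries in $P[b]$, reduce to $f$ and $\rho$ at $b=0$, and satisfy $F\tilde\rho\equiv0\bmod(b)^k$. Then $F$ defines a flat deformation over $\bC[b]/(b)^k$, and the coefficient in $F\tilde\rho$ of each monomial of degree $k$ belongs to $M_2$. These coefficients represent the obstruction to the next extension.
\end{para}

\begin{para}\label{sheaves}
For a scheme $Z$ of finite type, we denote by $\cT^i$ $(i=0,1,2)$ the coherent sheaves of Lichtenbaum and Schlessinger. Consider a flat deformation of an affine open subset of $Z$ over $\bC[t]/(t^{m+1})$, and its liftings to $\bC[t]/(t^{m+2})$. The obstruction to the existence of a lifting is a section of $\cT^2$. If it vanishes, the isomorphism classes of liftings form a torsor under the sections of $\cT^1$, and the automorphisms of a lifting are the sections of $\cT^0$. These descriptions are compatible with localization and with completion at a point.
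\end{para}

\section{Perturbations of high order}\label{s:pert}
In this section, we prove Theorem \ref{t:pert}. The point is that a first order deformation of $R$ is unobstructed as soon as it vanishes to a sufficiently high order at the origin. We keep the notation of Section \ref{s:rev}.

\begin{prop}\label{p:family}
Assume that $R$ is lci off the origin, of codimension $h\ge1$. For every sufficiently large $N$, there are variables $b=(b_1,\ldots,b_r)$, a row vector $F$ and a matrix $\tilde\rho$ over $P'=\bC[b][[x]]$ with the following properties.

$(1)$ We have $F\tilde\rho=0$. The pair $(F,\tilde\rho)$ is congruent to $(f,\rho)$ modulo $(b)$ and also modulo $\fm^NP'$.

$(2)$ The vectors $(\partial F/\partial b_i)|_{b=0}$ represent generators of $\fm^N\Hom_P(I,R)$.

$(3)$ Let $\fa\subset P'$ be the ideal generated by $F_1,\ldots,F_p$ and by all products $\tilde gD$ of the following form: $J\subset\{1,\ldots,p\}$ has $h$ elements, $\tilde g\cdot(F)\subset(F_j)_{j\in J}$, and $D$ is an $h\times h$ minor of $(\partial F_j/\partial b_i)_{j\in J,\,i}$. Then $\fa$ contains a power of $\fm$.
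\end{prop}

\begin{pf}
We first choose two constants which do not depend on $N$. The module $M_2/M_1$ in \ref{T2} has finite length. Hence, by the Artin--Rees lemma, there is $c\ge0$ such that
\begin{equation}\label{eq:AR}
M_2\cap\fm^jP^l\subset\fm^{j-c}M_1\qquad(j\ge c).
\end{equation}
Let $\nu_1,\ldots,\nu_q\in P^p$ represent generators of $\Hom_P(I,R)\subset R^p$, and take matrices $\lambda_i$ with $\nu_i\rho+f\lambda_i=0$. Let $\fp\ne\fm$ be a prime containing $I$. Then $I_\fp$ is generated by $(f_j)_{j\in J}$ for some $J$ with $h$ elements, so that $gI\subset(f_j)_{j\in J}$ for some $g\notin\fp$. Since $\Hom_P(I,R)_\fp\cong R_\fp^J$, some $h\times h$ minor $\Delta$ of the matrix $(\nu_{ij})_{j\in J,\,i}$ does not belong to $\fp$. Therefore there is $e$ such that
\begin{equation}\label{eq:e}
\fm^e\subset I+(g^{p-h}\Delta)_{(J,g,\Delta)},
\end{equation}
where $(J,g,\Delta)$ runs over the triples obtained in this way. Let $N>c+e$.

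We take one variable $b_{\mu,i}$ for each monomial $\mu$ of degree $N$ in $x$ and each $1\le i\le q$. We construct
$$F=\sum_\alpha b^\alpha F_\alpha,\qquad\tilde\rho=\sum_\alpha b^\alpha\rho_\alpha$$
such that, for $\alpha\ne0$, the entries of $F_\alpha$ and $\rho_\alpha$ belong to $\fm^{|\alpha|(N-c)+c}$. The constant terms are $f$ and $\rho$. The coefficients of $b_{\mu,i}$ are $\mu\nu_i$ and $\mu\lambda_i$. Let $k\ge2$, and suppose that the terms of degree $<k$ have been chosen with $F\tilde\rho\equiv0\bmod(b)^k$. For $|\alpha|=k$, the vector
$$v_\alpha=\sum_{\alpha'+\alpha''=\alpha,\ \alpha',\alpha''\ne0}F_{\alpha'}\rho_{\alpha''}$$
belongs to $M_2$ by \ref{T2}, and its entries belong to $\fm^{k(N-c)+2c}$. By \eqref{eq:AR}, we can write $-v_\alpha=F_\alpha\rho+f\rho_\alpha$ with entries in $\fm^{k(N-c)+c}$. This completes the induction. Since $N>c$, both series converge $\fm$-adically in $P'$. Thus we have (1) and (2).

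We prove (3). Take a triple $(J,g,\Delta)$ as above. For each $i\notin J$, there is a relation which expresses $gf_i$ in terms of $(f_j)_{j\in J}$. By (1), it lifts to a relation among the $F_i$ which is congruent to it modulo $\fm^NP'$. Hence a square matrix of size $p-h$, congruent to $g$ times the identity, sends the vector $(F_i)_{i\notin J}$ to a vector with entries in $(F_j)_{j\in J}$. Its determinant $\tilde g$ satisfies
$$\tilde g\cdot(F)\subset(F_j)_{j\in J},\qquad\tilde g\equiv g^{p-h}\bmod\fm^NP'.$$
Next, we have $\partial F/\partial b_{\mu,i}\equiv\mu\nu_i\bmod\fm^{2N-c}P'$. Any monomial $\mu'$ of degree $hN$ is a product of $h$ monomials of degree $N$. So there is a minor $D$ as in (3) with
$$\tilde gD\equiv\mu'g^{p-h}\Delta\bmod\fm^{hN+N-c}P'.$$
By \eqref{eq:e} and by $I\subset(F)+\fm^NP'$, we get
$$\fm^{hN+e}P'\subset\fa+\fm^{hN+N-c}P'.$$
Since $N-c>e$ and $P'$ is noetherian and $\fm$-adically complete, Nakayama's lemma gives $\fm^{hN+e}\subset\fa$.
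\end{pf}

\begin{para}
We prove Theorem \ref{t:pert}. We may assume that $h\ge1$, and we may enlarge $N$. Choose the $f_i$ so that their initial forms $\varphi_i$ generate the initial ideal of $I$. Fix a finite generating set of homogeneous relations among the $\varphi_i$. Take $N$ larger than the degrees of the $\varphi_i$ and of these relations, and apply Proposition \ref{p:family}. For $\beta\in\bC^r$, let $I_\beta$ be the ideal of $P$ generated by $F|_{b=\beta}$.

Every $I_\beta$ satisfies (1). Its generators have the initial forms $\varphi_i$. The chosen relations lift to $f$ by \ref{initial}, and then to $F|_{b=\beta}$ by Proposition \ref{p:family} (1). Hence $I_\beta$ satisfies (2), again by \ref{initial}. Further, Proposition \ref{p:family} (3) shows that $I_\beta$ is generated by $h$ elements at each prime $\fp\ne\fm$ containing it. It remains to find $\beta$ such that the Jacobian matrix has rank $h$ at all these primes.

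Let $K=\bC(b)$, and let $\fp$ be a nonmaximal prime of $K[[x]]$ containing $(F)$. By Proposition \ref{p:family} (3), some $h\times h$ minor of $(\partial F_j/\partial b_i)_{j\in J,\,i}$ does not belong to $\fp$. The $\partial/\partial b_i$, acting on the coefficients, are derivations of $K[[x]]$. Hence the $F_j$ $(j\in J)$ are linearly independent in $\fp/\fp^2\otimes\kappa(\fp)$. By \ref{jac}, the matrix $\partial F/\partial x$ has rank at least $h$ at $\fp$.

Thus $F$ and the $h\times h$ minors of $\partial F/\partial x$ generate an ideal of $K[[x]]$ which contains $\fm^{k}$ for some $k$. Modulo $\fm^{k+1}$, this inclusion is expressed by finitely many identities, whose coefficients have a common denominator in $\bC[b]$. Take $\beta$ at which this denominator does not vanish. By Nakayama's lemma, the same inclusion holds in $P$ for $b=\beta$. Then $I'=I_\beta$ satisfies (3). \qed
\end{para}

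\section{Construction of formal neighborhoods}\label{s:formal}
Throughout this section, $Z$ and $\Sigma$ are as in Theorem \ref{t:main}, and we assume the condition (1) there. We may assume that $Z$ is not lci at any point of $\Sigma$. Let $S$ be a standard graded ring with $\Proj S=Z$, and let $L=\cO_Z(1)$. We prove the following.

\begin{prop}\label{p:formal}
There is a complete local ring $R$ which is lci off the origin and satisfies $\gr R\cong S$.
\end{prop}

\begin{para}\label{model}
We first prepare local models. Let $z\in\Sigma$, and take a smoothing
$$Q=\bC[[y,s]]/(G),\qquad\widehat\cO_{Z,z}=\bC[[y]]/(G|_{s=0}),$$
where $y$ is a finite set of variables. The ring $Q$ is lci off the origin. Indeed, it is regular where $s\ne0$, and $Q/sQ$ is a complete intersection at its nonmaximal primes. Let $h$ be its codimension. Applying Proposition \ref{p:family} to $Q$, we get a vector $F(y,s,b)$ with $F(y,s,0)=G$. Put
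$$\delta_i=(\partial F/\partial b_i)|_{s=0,\,b=0}.$$
Outside the closed point, the conormal module of $Q$ is locally free and restricts to that of $\widehat\cO_{Z,z}$. Hence, by Proposition \ref{p:family} (2), the classes of the $\delta_i$ generate a submodule of finite colength in the completed stalk of $\cT^1$ at $z$.

Let $\cT'\subset\cT^1$ be the coherent subsheaf which coincides with $\cT^1$ outside $\Sigma$ and whose completed stalks at the points of $\Sigma$ are these submodules. By Serre's theorems, we can fix $M\ge1$ such that, for all $j\ge M$, the map $S_j\to H^0(Z,L^j)$ is bijective and
\begin{equation}\label{eq:van}
H^1(Z,L^j)=H^2(Z,L^j)=H^2(Z,\cT^0\otimes L^j)=H^1(Z,\cT'\otimes L^j)=0.
\end{equation}
\end{para}

\begin{lem}\label{l:model}
Let $z\in\Sigma$, and let $\beta$ be a vector with entries in $t^M\bC[[y,t]]$. Then
$$Q_\beta=\bC[[y,t]]/(F(y,t^M,\beta))$$
is a flat deformation of $\widehat\cO_{Z,z}$ over $\bC[[t]]$, is trivial modulo $t^M$, and is lci off the origin.
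\end{lem}

\begin{pf}
The relations among the entries of $G|_{s=0}$ lift to $G$, and then to $F$ by Proposition \ref{p:family} (1). After substitution, \ref{flat} gives the flatness. In particular, $\dim Q_\beta=n+1$. The triviality modulo $t^M$ is clear. Since the ideal $(y,t^M)$ is primary to the maximal ideal, Proposition \ref{p:family} (3) shows that the ideal of $Q_\beta$ is generated by $h$ elements at each nonmaximal prime containing it. Its height is at least $h$ there, so that these elements form a regular sequence.
\end{pf}

\begin{para}\label{graded}
Let $\cA=\bigoplus_{j\in\bZ}L^j$, and let $\tau$ be a variable of degree $-1$. By a {\it thickening of order $m$} we mean a sheaf $\cA^{(m)}$ of graded flat $\bC[\tau]/(\tau^{m+1})$-algebras on $Z$ with an isomorphism $\cA^{(m)}/(\tau)\cong\cA$. We denote its part of degree zero by $\cO^{(m)}$.

Locally, choose a section $u$ of degree one which lifts a generator of $L$, and put $t=\tau u$. Then $\cA^{(m)}=\cO^{(m)}[u,u^{-1}]$, and $\cO^{(m)}$ is a flat deformation of $\cO_Z$ over $\bC[t]/(t^{m+1})$. Thus, by \ref{sheaves}, if liftings to order $m+1$ exist locally, their local isomorphism classes form a torsor under $\cT^1\otimes L^{m+1}$. An automorphism of a lifting consists of an automorphism of $\cO^{(m+1)}$ and a change of $u$. So the sheaf of automorphisms is an extension of $\cT^0\otimes L^{m+1}$ by $L^{m+1}$.

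If $m+1\ge M$, then $H^2$ of this sheaf vanishes by \eqref{eq:van}. In this case, every global section of the torsor comes from a global lifting. Indeed, the local liftings which it defines on an affine cover are isomorphic on the overlaps, and the isomorphisms can be corrected to satisfy the cocycle condition.
\end{para}

\begin{para}\label{induction}
We construct a compatible system of thickenings $\cA^{(m)}$ $(m\ge M-1)$. At the same time, for each $z\in\Sigma$, we choose compatible germs $u$, vectors $\beta_m$ as in Lemma \ref{l:model} with $\beta_{m+1}\equiv\beta_m\bmod t^{m+1}$, and compatible isomorphisms of deformations
$$\widehat\cO^{(m)}_z\cong Q_{\beta_m}/(t^{m+1}).$$
We start with $\cA^{(M-1)}=\cA[\tau]/(\tau^M)$ and $\beta_{M-1}=0$.

Suppose that the data of order $m$ are given. The sheaf $\cT^2$ is supported on $\Sigma$. At $z\in\Sigma$, the obstruction vanishes after completion because of the lifting $Q_{\beta_m}/(t^{m+2})$. Hence liftings exist locally on $Z$. Consider the local isomorphism classes whose completion at each $z\in\Sigma$ differs from $Q_{\beta_m}/(t^{m+2})$ by an element of the completed stalk of $\cT'\otimes L^{m+1}$. Since $\cT^1/\cT'$ has finite length, such classes exist locally, and they form a torsor under $\cT'\otimes L^{m+1}$. By \eqref{eq:van}, this torsor has a global section. By \ref{graded}, the section comes from a lifting $\cA^{(m+1)}$.

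At $z$, write the above difference as the class of $t^{m+1}\sum\gamma_i\delta_i$ with $\gamma_i\in\bC[[y]]$, and put $\beta_{m+1}=\beta_m+t^{m+1}\gamma$. Since
$$F(y,t^M,\beta_{m+1})\equiv F(y,t^M,\beta_m)+t^{m+1}\textstyle\sum\gamma_i\delta_i\bmod t^{m+2},$$
the given isomorphism extends to $\widehat\cO^{(m+1)}_z\cong Q_{\beta_{m+1}}/(t^{m+2})$. This completes the induction.

Let $\cO^{(\infty)}=\varprojlim\cO^{(m)}$, and let $\cI$ be the kernel of $\cO^{(\infty)}\to\cO_Z$. It is locally generated by the nonzerodivisor $t$, and
$$\cI^j/\cI^{j+1}=L^j,\qquad\cO^{(\infty)}/\cI^M=\bigoplus_{0\le j<M}L^j.$$
The completed local ring of $\cO^{(\infty)}$ at a point of $\Sigma$ is one of the rings $Q_\beta$. At any other closed point, it is a flat deformation of a complete intersection, and hence a complete intersection of dimension $n+1$.
\end{para}

\begin{para}\label{contract}
We contract $Z$. Let $R$ be the fiber product of the ring homomorphisms
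$$H^0(Z,\cO^{(\infty)})\longrightarrow\bigoplus_{0\le j<M}H^0(Z,L^j)\longleftarrow S/S_{\ge M}.$$
Let $R_j\subset R$ consist of the pairs whose first entry belongs to $H^0(Z,\cI^j)$ and whose second entry belongs to the image of $S_{\ge j}$. By the vanishing of $H^1(Z,L^j)$ for $j\ge M$, the left arrow is surjective, and so is $H^0(Z,\cI^j)\to H^0(Z,L^j)=S_j$ for $j\ge M$. Hence $\bigoplus R_j/R_{j+1}\cong S$. Since $R$ is complete for this filtration and $S$ is standard, $R$ is a quotient of a power series ring, and $R_j=\fm^j$ for its maximal ideal $\fm$. Thus $\gr R\cong S$.

Let $Y$ be the blow-up of $\Spec R$ at $\fm$. We claim that its formal completion along $Z$ is $(Z,\cO^{(\infty)})$. Let $x\in\fm$ have the class $\xi\in S_1$, and let $Z_\xi\subset Z$ be the affine open set where $\xi\ne0$. Then $x$ generates $\cI$ on $Z_\xi$, and we get a homomorphism
$$R[\fm/x]\to H^0(Z_\xi,\cO^{(\infty)}).$$
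The element $x$ is a nonzerodivisor on both sides, and modulo $x$ this is the identity of $H^0(Z_\xi,\cO_Z)$. Hence it induces an isomorphism of the $x$-adic completions, which proves the claim.

Since $Y$ is proper over $R$, every point of $Y\ssm Z=\Spec R\ssm\{\fm\}$ specializes to a closed point of $Z$. By \ref{induction} and Lemma \ref{l:model}, the completed local rings of $Y$ at these closed points are lci off the origin, of dimension $n+1$. By faithful flatness of completion, $Y$ has pure dimension $n+1$ and $Y\ssm Z$ is lci. This proves Proposition \ref{p:formal}. \qed
\end{para}

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

\begin{para}
Assume (1), and let $S$ be given. Take $R=P/I$ as in Proposition \ref{p:formal}. (If $\Sigma$ is empty, the completion of $S$ will do.) By Theorem \ref{t:pert}, there is a ring $P/I'$ which is smooth off the origin and satisfies $\gr(P/I')\cong S$. By \ref{off}, it is the completed local ring of an isolated singularity. This gives (3).

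The implication from (3) to (2) follows by blowing up $0$. Finally, let $Z\subset Y$ be as in (2), and let $z\in\Sigma$. Since $\cO_{Y,z}$ is excellent, its completion, together with a local equation of $Z$, is a smoothing in the sense of \ref{smoothing}. This gives (1). \qed
\end{para}

We now explain why the finiteness of $\Sigma$ matters. Along a curve of singular points, the local smoothings may be permuted by monodromy.

\begin{prop}\label{p:counter}
There is a normal projective threefold $Z$, smooth outside a curve and smoothable at every closed point, which does not satisfy the condition $(2)$ of Theorem $\ref{t:main}$.
\end{prop}

\begin{pf}
Let $E$ be an elliptic curve, let $H$ be an invertible sheaf of degree $9$ on $E$, and let $C$ be the projective cone over $(E,H)$. Each of the nine invertible sheaves $\Lambda$ with $\Lambda^3\cong H$ embeds $E$ in $\bP^2$. It thereby exhibits $C$ as a hyperplane section of the cone over $(\bP^2,\cO(3))$, and moving the hyperplane smooths the vertex. We use the following known fact (\cite{P}, \cite{Me}; see also \cite{LW}): this construction is a bijection from the set of such $\Lambda$ to the set of smoothing components of the semi-universal deformation of the vertex. Recall also that a smoothing of an isolated singularity lies on exactly one component, since the base space is smooth at the points with smooth fiber.

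Let $a\in E$ be a point of order $9$. The translation by $a$ preserves $H$ and lifts to an automorphism of $C$ of order $9$. It fixes none of the $\Lambda$, because $3a\ne0$. Let $\bZ/9$ act on $C$ by this automorphism and on another elliptic curve $E'$ freely by translations. Put $Z=(C\times E')/(\bZ/9)$. It is \'etale locally isomorphic to $C\times E'$, so that it is normal and smoothable at every closed point. Its singular locus is the curve $E'/(\bZ/9)$.

Suppose that $Z\subset Y$ is as in the condition (2). Let $\eta$ be the generic point of the singular curve and $K$ its residue field. Then $\widehat\cO_{Z,\eta}$ is a form over $K$ of the vertex of $C$, and the Galois group of $K$ permutes the nine $\Lambda$ through the translations by the multiples of $a$. Lift $K$ to a coefficient field of $\widehat\cO_{Y,\eta}$. A local equation $t$ of $Z$ makes this ring a smoothing of $\widehat\cO_{Z,\eta}$ over $K[[t]]$. Over the algebraic closure of $K$, the unique component containing this smoothing is Galois invariant. Hence some $\Lambda$ is Galois invariant, a contradiction.
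\end{pf}

\section{Simple normal crossing varieties and log canonical singularities}\label{s:snc}
We prove Theorem \ref{t:snc}. For this, we use the construction in Section \ref{s:formal} with a general first order term.

\begin{para}\label{snc1}
Let $Z=Z_1\cup\cdots\cup Z_k$ be as in Theorem \ref{t:snc}, and let $D$ be its singular locus. The sheaf $\cT^1$ is an invertible sheaf on $D$ (\cite{Fr}). Take $L$ so ample that $S=\bigoplus_{j\ge0}H^0(Z,L^j)$ is standard, that \eqref{eq:van} holds with $M=1$ and $\cT'=\cT^1$, and that $\cT^1\otimes L$ is generated by global sections. By Bertini's theorem, there is a section $\sigma$ of $\cT^1\otimes L$ whose zero scheme on each stratum contained in $D$ is a smooth divisor or is empty.

By \ref{graded}, there is a thickening of order one which differs from the trivial one by $\sigma$. Continue it as in \ref{induction}, and let $R$ and $Y$ be as in \ref{contract}. At a closed point of $D$ which lies on exactly $q$ components, $Y$ is formally the hypersurface
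\begin{equation}\label{eq:snc}
x_1\cdots x_q=tw.
\end{equation}
Here $Z$ is defined by $t$, its components are defined by $x_i=t=0$, and the restriction of $w$ to $D$ is $\sigma$ in a local trivialization. By the choice of $\sigma$, either $w$ is a unit, or $x_1,\ldots,x_q,t,w$ are part of a system of coordinates. In both cases, \eqref{eq:snc} is regular where $t\ne0$. The scheme $Y$ is also regular along $Z\ssm D$.

Hence $R$ is smooth off the origin, and it is the completed local ring of an isolated singularity $(X,0)$. This is normal by the argument after Corollary \ref{c:normal}. From now on, $Y$ denotes the blow-up of $X$ at $0$. It has the same formal completion along $Z$ as before.
\end{para}

\begin{para}
Let $Y'\to Y$ be obtained by blowing up $Z_1$, then the strict transform of $Z_2$, and so on. These are Weil divisors, so that nothing changes over the smooth locus of $Y$. We compute over a singular point, where \eqref{eq:snc} holds with $w$ a coordinate. We number the branches in the order in which they are blown up.

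Put $t_1=t$. Before the $j$-th step, the only chart which meets the strict transforms of the branches $j,\ldots,q$ is
$$x_j\cdots x_q=t_jw,\qquad t=x_1\cdots x_{j-1}t_j,$$
and the center is $x_j=t_j=0$. If $j<q$, the blow-up has two charts. One is given by $t_j=x_jt_{j+1}$, and it is of the same form with $j+1$ in place of $j$. The other, which we call $U_j$, is given by
$$x_j=t_jx',\qquad w=x'x_{j+1}\cdots x_q.$$
If $j=q$, the center is a Cartier divisor, and the chart is already of the form $U_q$.

The chart $U_j$ is smooth, and $x_1,\ldots,x_{j-1},t_j,x',x_{j+1},\ldots,x_q$ are part of a system of coordinates on it. Thus $Y'$ is smooth. The fiber $Z'$ over $0$ is the pullback of $Z$, and it is defined on $U_j$ by $x_1\cdots x_{j-1}t_j$. This proves (1).

The function $w=x'x_{j+1}\cdots x_q$ does not vanish identically on any stratum of $Z'$ in $U_j$. Nor does $w$ vanish identically on any stratum of $Z$. Since $Y'\to Y$ is an isomorphism where $w\ne0$, we have (2). This completes the proof of Theorem \ref{t:snc}. \qed
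\end{para}

Koll\'ar used his construction in \cite{K1} to produce log canonical singularities. Theorem \ref{t:main} gives isolated ones in all dimensions.

\begin{cor}
Let $Z$ be a connected projective semi-log canonical Gorenstein scheme of dimension $n\ge1$ with $\omega_Z\cong\cO_Z$. Assume that $Z$ is lci outside finitely many points and is smoothable at these points. Then there is a normal isolated log canonical singularity $(X,0)$ with $K_X$ Cartier such that the blow-up $\pi\colon Y\to X$ at $0$ has exceptional divisor $Z$ and $K_Y+Z=\pi^*K_X$.
\end{cor}

\begin{pf}
Apply Corollary \ref{c:normal} with an $L$ such that $H^1(Z,L^j)=0$ for all $j\ge1$. Since the Cartier divisor $Z$ is reduced and Gorenstein and has smooth complement, $Y$ is normal and Gorenstein. By the choice of $L$, a trivialization of $\omega_Y(Z)|_Z=\omega_Z$ extends to all infinitesimal neighborhoods of $Z$. By the theorem on formal functions, $\omega_Y(Z)$ becomes trivial after shrinking $X$. Hence $K_X$ is Cartier and $K_Y+Z=\pi^*K_X$. By inversion of adjunction \cite{Ka}, the pair $(Y,Z)$ is log canonical near $Z$, since $Z$ is semi-log canonical. Therefore $X$ is log canonical.
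\end{pf}

\end{document}
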